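\documentclass{amsart}
\usepackage{amssymb, mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Corollary}[subsection]{Corollary}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem*{Main}{Theorem \ref{thm:main}}

\newcommand{\BT}{\mathcal{BT}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ord}{ord}

\title[The van der Put sequence]{A short proof of the van der Put sequence for non-archimedean symmetric spaces}
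\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega^r$ be Drinfeld's symmetric space over a non-archimedean local field of any characteristic. By a theorem of van der Put ($r=2$) and Gekeler ($r\geq 2$), its invertible holomorphic functions, taken modulo constants, correspond to the integer-valued harmonic 1-cochains on the Bruhat--Tits building. We give a short proof. It rests on an inequality between the Gauss norms of two adjacent lattices, and on a formula that expresses a harmonic cochain through sums over cyclic modules.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $K$ be a non-archimedean local field with $q$ elements in its residue field, and let $C$ be the completion of an algebraic closure. Drinfeld's symmetric space $\Omega=\Omega^r$, $r\geq2$, is what remains of $\PP^{r-1}(C)$ after all $K$-rational hyperplanes are removed \cite{Dr}. Its cohomology can be read off from the Bruhat--Tits building $\BT$ of $\mathrm{PGL}(r,K)$ (\cite{SS}, \cite{dS}, \cite{AA}), and so can its group of units $\cO(\Omega)^*$. A unit $u$ has constant absolute value above each vertex of $\BT$. The increments of $\log_q\abs{u}$ along the edges form a 1-cochain $P(u)$, the \textbf{van der Put transform} of $u$.

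For $r=2$ the building is a tree, and van der Put \cite{vdP} showed that $P$ identifies $\cO(\Omega)^*/C^*$ with the group of integral flows on it. For general $r$ the flows are replaced by the group $\bH(\BT,\ZZ)$ of harmonic 1-cochains, recalled in \ref{ss:harmonic}. The result is then due to Gekeler (\cite{Ge20}, Theorem 3.11):

\begin{Main}
For every $K$ and every $r\geq 2$, the sequence
\[
1\longrightarrow C^*\longrightarrow \cO(\Omega)^*\overset{P}{\longrightarrow}\bH(\BT,\ZZ)\longrightarrow 0
\]
is an exact sequence of $\mathrm{PGL}(r,K)$-modules.
\end{Main}

We know of three earlier proofs. Gekeler's starts from results of \cite{Ge17} and \cite{GeII}, among them that $\log_q\abs u$ descends to the building and is affine on simplices. It obtains the kernel from a Liouville theorem in one variable. It reaches a given cochain by successive corrections with auxiliary units, controlled by an induction on distances in $\BT$ and a computation with elementary divisors (\cite{Ge20}, Proposition 3.10). Junger gave two further proofs for $K$ finite over $\mathbb{Q}_p$, with distributions on the set of hyperplanes in place of cochains. One computes the analytic cohomology of hyperplane arrangements \cite{Ju1}. The other uses the \'etale and de Rham cohomology of $\Omega$ together with de Shalit's residues \cite{Ju2}.

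The present proof consists of two elementary steps.
\begin{itemize}
\item Comparing coefficients of polynomials gives a lower bound for the growth of any holomorphic function along an edge (Proposition \ref{prop:edge}). Applied to $u$ and $u^{-1}$, it shows that $P(u)$ is integral and harmonic. Applied to an edge and its reverse, it determines the kernel of $P$.
\item The potential of a harmonic cochain at a lattice $M\supset O^r$ is a sum over the cyclic submodules of $M/O^r$ (Proposition \ref{prop:sum}). This follows from Nakayama's lemma, and it allows us to write down a pre-image under $P$.
\end{itemize}
From rigid analysis we need only the description of holomorphic functions on $\Omega$ as limits of rational functions, and the identity theorem. No result of \cite{Ge17}, \cite{GeII} or \cite{Ge20} is assumed.

Several ingredients are borrowed. Reading $P(u)$ from the divisor of the reduction of $u$ is Gekeler's idea (\cite{Ge20}, 2.6 and 3.1). Our cyclic lattices represent his special vertices, and \eqref{eq:flow} is his flow condition. The product in the proof of Theorem \ref{thm:main} is the usual multiplicative integral, used in this setting in \cite{Geh} and \cite{Ju2}. Gauss norms are the points by which Berkovich embeds the building in $\Omega$ \cite{Be}, and counting by cyclic subobjects is familiar from Artin's induction theorem. The simplification lies in the use of the two propositions above.

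\section{Background}

\subsection{} Let $O$ be the valuation ring of $K$, $\pi$ a uniformizer, and $\FF=O/(\pi)$. We take $\abs\pi=q^{-1}$ and write $\log$ for $\log_q$. The valuation ring $O_C$ of $C$ has residue field $\bar\FF$. A row vector $\bx\in V=K^r$ defines the linear form $\ell_\bx(\bo)=\sum x_i\omega_i$ on $C^r$. We call $\bx$ \textbf{primitive} in an $O$-lattice $L\subset V$ if $\bx\in L\setminus\pi L$, and we put $L_0=O^r$.

\subsection{}\label{ss:facts} The space $\Omega$ is admissibly covered by the increasing affinoids
\[
\Omega(n)=\{\bo\in\PP^{r-1}(C)\mid \abs{\ell_\bx(\bo)}\geq q^{-n}\max_i\abs{\omega_i}\text{ for all $\bx$ primitive in $L_0$}\},
\]
where $n\geq0$ (\cite{SS}, Section 1). Let $R$ be the ring of quotients $g/h$, where $h$ is a product of forms $\ell_\bx$ with $\bx\neq0$ and $g$ is a homogeneous polynomial over $C$ of the same degree. We use two standard facts.
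\begin{enumerate}[label=(\Roman*)]
\item A function on $\Omega$ is holomorphic if and only if, on each $\Omega(n)$, it is a uniform limit of elements of $R$.
\item A holomorphic function on $\Omega$ that vanishes on $\Omega(0)$ is zero.
\end{enumerate}
For (I), note that the inequalities defining $\Omega(n)$ depend only on $\bx$ modulo $\pi^{n+1}$. So in the chart $\omega_r=1$ they define a rational subdomain of a polydisc, with forms $\ell_\bx$ as denominators; cf.\ \cite{SS}, Section 1, Proposition 4. Fact (II) is the identity theorem. Indeed, a line through a point of $\Omega(0)$ meets $\Omega(n)$ in the complement of finitely many open discs, and a non-zero holomorphic function on such a set has only finitely many zeroes (\cite{FvdP}, Section 2.2).

\subsection{} The vertices of $\BT$ are the homothety classes $[L]$ of lattices. The \textbf{arrows} (oriented edges) with origin $v=[L]$ are the pairs
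\[
e=([L],[M]),\qquad L\subsetneq M\subsetneq\pi^{-1}L,
\]
and any two vertices are joined by a path of arrows. The \textbf{type} of $e$ is $\dim_\FF M/L$, and $\bA_{v,t}$ is the set of arrows with origin $v$ and type $t$. For $e'=([L],[M'])$ we write $e'\prec e$ if $M'\subset M$. These are the conventions of \cite{Ge20}, with $M$ rescaled by $\pi^{-1}$.

\subsection{}\label{ss:harmonic} For an abelian group $A$, the group $\bH(\BT,A)$ of \textbf{harmonic 1-cochains} consists of the $A$-valued functions $\varphi$ on the arrows such that
\begin{enumerate}[label=(\Alph*)]
\item the sum of $\varphi$ along every closed path is zero;
\item $\sum_{e\in\bA_{v,t}}\varphi(e)=0$ for every vertex $v$ and $1\leq t\leq r-1$;
\item $\varphi(e)=\sum_{e'\in\bA_{v,1},\,e'\prec e}\varphi(e')$ for every arrow $e$ with origin $v$.
\end{enumerate}
Given (C), it suffices to check (B) for $t=1$, because all $e'\in\bA_{v,1}$ lie below the same number of arrows of type $t$.

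\subsection{} For a vertex $v=[L]$ put
\[
\tilde\Omega_L=\{\bo\in C^r\mid \abs{\ell_\bx(\bo)}=1\text{ for all $\bx$ primitive in $L$}\}.
\]
Its image $\Omega_v$ in $\Omega$ is the fibre over $v$ of the building map, which sends $\bo$ to the class of the norm $\bx\mapsto\abs{\ell_\bx(\bo)}$. We have $\Omega_{[L_0]}=\Omega(0)$, and
\begin{equation}\label{eq:contained}
\Omega_{[M]}\subset\Omega(k)\qquad\text{if }\pi^kM\subset L_0\subset M,
\end{equation}
since a vector primitive in $L_0$ then lies in $M\setminus\pi^{k+1}M$. Hence
\[
\norm f_v=\sup_{\bo\in\Omega_v}\abs{f(\bo)}
\]
is finite for all $f\in\cO(\Omega)$.

An element $\gamma\in\mathrm{GL}(r,K)$ acts on $\Omega$ by left multiplication, on functions by $\gamma f=f\circ\gamma^{-1}$, and on vertices by $\gamma[L]=[L\gamma^{-1}]$. Scalars act trivially, and types and $\prec$ are preserved. From $\ell_\bx(\gamma\bo)=\ell_{\bx\gamma}(\bo)$ we get $\gamma\Omega_v=\Omega_{\gamma v}$, and so
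\begin{equation}\label{eq:equiv}
\norm{\gamma f}_{\gamma v}=\norm f_v.
\end{equation}

\section{Evaluation of $P$ by reduction}

\subsection{} Let $v=[L]$ and let $\bb_1,\dots,\bb_r$ be a basis of $L$. In the coordinates $X_i=\ell_{\bb_i}$, the set $\tilde\Omega_L$ consists of the points of $O_C^r$ whose reduction lies in $U_L$, the complement in $\bar\FF^r$ of the finitely many $\FF$-rational hyperplanes. As $U_L$ is Zariski dense, the supremum on $\tilde\Omega_L$ of the absolute value of a polynomial $g=\sum a_IX^I$ is its \textbf{Gauss norm}
\[
\norm g_L=\max_I\abs{a_I}.
\]
This norm is multiplicative by Gauss's lemma. Each $\abs{\ell_\bx}$ is constant on $\tilde\Omega_L$, so
\begin{equation}\label{eq:gauss}
\norm{g/h}_v=\norm g_L/\norm h_L\qquad\text{for }g/h\in R.
\end{equation}

\begin{Lemma}\label{lem:mult}
The seminorm $\norm{\cdot}_v$ on $\cO(\Omega)$ is multiplicative and takes values in $\abs C$. Every unit has constant absolute value on $\Omega_v$.
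\end{Lemma}

\begin{proof}
The first assertion holds on $R$ by \eqref{eq:gauss} and extends to $\cO(\Omega)$ by (I). For a unit $u$ it gives $\norm u_v\norm{u^{-1}}_v=1$, that is, $\sup\abs u=\inf\abs u$ on $\Omega_v$.
\end{proof}

The van der Put transform of a unit $u$ is now defined by
\[
P(u)(e)=\log\norm u_w-\log\norm u_v,\qquad e=(v,w).
\]
It satisfies (A) by construction. The map $P$ is a homomorphism by the lemma, and is equivariant by \eqref{eq:equiv}.

\subsection{} Let $f\in\cO(\Omega)$ with $\norm f_v=1$. By (I) there is $g/h\in R$ with $\norm{f-g/h}_v<1$, and we may take $h$ to be a product of forms $\ell_\bx$ with $\bx$ primitive in $L$. Then $\norm g_L=1$. The \textbf{reduction}
\[
\bar f_v=\bar g/\bar h\in\bar\FF(X_1,\dots,X_r)
\]
is non-zero and homogeneous of degree $0$. Its value at $\bar{\bo}\in U_L$ is the residue class of $f(\bo)$. Hence it does not depend on the choice of $g/h$, and it is multiplicative in $f$. If we only know that $\norm f_v\neq0$, we first scale $f$ to norm $1$; this defines $\bar f_v$ up to a factor in $\bar\FF^*$.

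\subsection{}\label{ss:ord} Let $e=([L],[M])$ have type $t$. Choose the basis of $L$ so that $\pi^{-1}\bb_1,\dots,\pi^{-1}\bb_t,\bb_{t+1},\dots,\bb_r$ is a basis of $M$. With $d(I)=i_1+\dots+i_t$ we have
\begin{equation}\label{eq:M}
\Big\lVert\sum a_IX^I\Big\rVert_M=\max_I\abs{a_I}\,q^{-d(I)}.
\end{equation}
For a non-zero polynomial over $\bar\FF$, let $\ord_e$ be the least $d(I)$ among its monomials. This is the order of vanishing along the subspace $X_1=\dots=X_t=0$. It depends only on $e$ and extends to a valuation on rational functions. For $\bx$ primitive in $L$, \eqref{eq:M} gives
\begin{equation}\label{eq:linear}
-\log\norm{\ell_\bx}_M=\ord_e\bar\ell_\bx=\begin{cases}1,&\pi^{-1}\bx\in M,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}

Each $e'\in\bA_{v,1}$ has the form $([L],[L+O\pi^{-1}\bx])$ with $\bx$ primitive in $L$. Choose such an $\bx$ and put $\bar\ell_{e'}=\bar\ell_\bx$. Up to scalars, these are the non-zero $\FF$-rational linear forms, each occurring once. By \eqref{eq:linear}, $\ord_e\bar\ell_{e'}$ is $1$ if $e'\prec e$ and $0$ otherwise. Also, $\ord_{e'}$ is the multiplicity of the prime factor $\bar\ell_{e'}$.

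\begin{Proposition}\label{prop:edge}
Let $e=(v,w)$ be an arrow and $f\in\cO(\Omega)$ with $\norm f_v\neq0$. Then
\[
\norm f_w\geq q^{-\ord_e\bar f_v}\,\norm f_v.
\]
\end{Proposition}

\begin{proof}
Write $e=([L],[M])$, assume $\norm f_v=1$, and put $k=\ord_e\bar f_v$. By (I) and \eqref{eq:contained} there is $g/h\in R$, with $h$ a product of forms $\ell_\bx$ with $\bx$ primitive in $L$, such that
\[
\norm{f-g/h}_v<1\qquad\text{and}\qquad\norm{f-g/h}_w<q^{-k}.
\]
The first inequality gives $k=\ord_e\bar g-\ord_e\bar h$. Some monomial $X^I$ with $d(I)=\ord_e\bar g$ has a coefficient of absolute value $1$ in $g$, so $\norm g_M\geq q^{-\ord_e\bar g}$ by \eqref{eq:M}. On the other hand, $\norm h_M=q^{-\ord_e\bar h}$ by \eqref{eq:linear}. Thus $\norm{g/h}_w\geq q^{-k}$, and the second inequality gives $\norm f_w\geq q^{-k}$.
\end{proof}

\begin{Corollary}\label{cor:ord}
For a unit $u$ and an arrow $e$ with origin $v$, we have $P(u)(e)=-\ord_e\bar u_v$.
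\end{Corollary}

\begin{proof}
The proposition says that $P(u)(e)\geq-\ord_e\bar u_v$. Both sides change sign when $u$ is replaced by $u^{-1}$.
\end{proof}

\section{The van der Put sequence}

\begin{Proposition}\label{prop:harm}
If $u\in\cO(\Omega)^*$, then $P(u)\in\bH(\BT,\ZZ)$.
\end{Proposition}

\begin{proof}
Fix a vertex $v$. Both $\bar u_v$ and its inverse have as denominator a product of forms $\bar\ell_{e'}$. By unique factorization,
\[
\bar u_v=c\prod_{e'\in\bA_{v,1}}\bar\ell_{e'}^{\;k(e')},\qquad c\in\bar\FF^*,\quad k(e')\in\ZZ,\quad\sum k(e')=0.
\]
Corollary \ref{cor:ord} gives $P(u)(e)=-\sum_{e'\prec e}k(e')$ for every arrow $e$ with origin $v$. In particular $P(u)(e')=-k(e')$ for $e'\in\bA_{v,1}$. Integrality, (C) and (B) follow.
\end{proof}

\begin{Proposition}\label{prop:kernel}
If $f\in\cO(\Omega)$ and the numbers $\norm f_v$ are bounded, then $f$ is constant. In particular, the kernel of $P$ is $C^*$.
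\end{Proposition}

\begin{proof}
Let $f$ be non-constant. After subtracting a constant, we may assume that it has a zero in $\Omega_v$, where $v=[L_0]$. By (II), $\norm f_v\neq0$. The reduction $\bar f_v$ is non-zero and has a zero, so it is non-constant.

Now let $v$ be any vertex at which $\norm f_v\neq 0$ and $\bar f_v$ is non-constant. As $\bar f_v$ has degree $0$, its denominator in lowest terms has a factor $\bar\ell_e$ with $e=(v,w)\in\bA_{v,1}$. Proposition \ref{prop:edge} gives $\norm f_w\geq q\norm f_v$. If $\bar f_w$ were constant, the same proposition for the arrow $(w,v)$ would give $\norm f_v\geq\norm f_w$, which is impossible. So the argument can be repeated at $w$, and the norms are unbounded.

Finally, if $P(u)=0$, then $\norm u_v$ does not depend on $v$, so $u$ is constant.
\end{proof}

\subsection{}\label{ss:cyclic} We turn to surjectivity. For $n\geq1$ let $\cZ_n$ be the finite set of lattices $Z\supset L_0$ with $Z/L_0\cong O/(\pi^n)$, and let $\cZ=\bigcup_{n\geq1}\cZ_n$ be the set of \textbf{cyclic lattices}. For $Z\in\cZ$ put $Z^-=\pi Z+L_0$. The lattices between $Z$ and $L_0$ form a single chain $Z\supset Z^-\supset\dots\supset L_0$.

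Let $\varphi\in\bH(\BT,A)$. By (A) it has a unique \textbf{potential}: an $A$-valued function $\Phi$ on lattices with
\[
\Phi(L_0)=0,\qquad\Phi(\pi L)=\Phi(L),\qquad\varphi([L],[M])=\Phi(M)-\Phi(L).
\]
We attach to each $Z\in\cZ$ the \textbf{mass}
\[
m(Z)=\Phi(Z^-)-\Phi(Z).
\]
The following is proved in \ref{ss:proof}.

\begin{Proposition}\label{prop:sum}
For every lattice $M\supset L_0$,
\begin{equation}\label{eq:sum}
\Phi(M)=-\sum_{Z\in\cZ,\ Z\subset M}m(Z).
\end{equation}
Moreover,
\begin{equation}\label{eq:flow}
\sum_{Y\in\cZ_1}m(Y)=0\qquad\text{and}\qquad\sum_{Y\in\cZ,\ Y^-=Z}m(Y)=m(Z)\quad(Z\in\cZ).
\end{equation}
\end{Proposition}

\begin{Theorem}\label{thm:main}
For every $K$ and every $r\geq 2$, the sequence
\[
1\longrightarrow C^*\longrightarrow \cO(\Omega)^*\overset{P}{\longrightarrow}\bH(\BT,\ZZ)\longrightarrow 0
\]
is an exact sequence of $\mathrm{PGL}(r,K)$-modules.
\end{Theorem}

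\begin{proof}
It remains to find a pre-image of a given $\varphi\in\bH(\BT,\ZZ)$. Let $\Phi$ and $m$ be as in \ref{ss:cyclic}.

(i) Write each $Y\in\cZ_n$ as $L_0+O\pi^{-n}\bx_Y$ with $\bx_Y$ primitive in $L_0$, and put $\ell_Y=\ell_{\bx_Y}$. If $Y\in\cZ_{n+1}$, then $\pi^{-n}\bx_Y$ and $\pi^{-n}\bx_{Y^-}$ both generate $Y^-/L_0$. Multiplying the $\bx_Y$ by units of $O$, one level after another, we can therefore arrange that
\[
\bx_Y\equiv\bx_{Y^-}\pmod{\pi^nL_0}\qquad(Y\in\cZ_{n+1},\ n\geq1).
\]
Put
\[
u_n=\prod_{Y\in\cZ_n}\ell_Y^{\,m(Y)}.
\]
By \eqref{eq:flow} this has degree $0$, so it is a unit of $R$, and
\[
u_{n+1}/u_n=\prod_{Y\in\cZ_{n+1}}(\ell_Y/\ell_{Y^-})^{m(Y)}.
\]
On $\Omega(k)$ we have $\abs{\ell_Y/\ell_{Y^-}-1}\leq q^{k-n}$ for each factor, hence $\abs{u_{n+1}/u_n-1}\leq q^{k-n}$ for $n>k$. Thus the $u_n$ and their inverses converge uniformly on every $\Omega(k)$. The limit $u$ is a unit, and $\abs u=\abs{u_n}$ on $\Omega(k)$ for $n>k$.

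(ii) Represent a given vertex by a lattice $M\supset L_0$, and choose $n>k$ with $\pi^kM\subset L_0$. The cyclic lattices contained in $Y\in\cZ_n$ are the $L_0+O\pi^{-j}\bx_Y$ with $1\leq j\leq n$. Therefore
\[
-\log\norm{\ell_Y}_M=\max\{j\mid\pi^{-j}\bx_Y\in M\}=\#\{Z\in\cZ\mid Z\subset Y\cap M\}.
\]
By \eqref{eq:contained} and (i), $\norm u_{[M]}=\norm{u_n}_{[M]}$. Using \eqref{eq:flow} repeatedly and then \eqref{eq:sum}, we find
\[
\log\norm u_{[M]}=-\sum_{\substack{Z\in\cZ\\ Z\subset M}}\ \sum_{\substack{Y\in\cZ_n\\ Y\supset Z}}m(Y)=-\sum_{\substack{Z\in\cZ\\ Z\subset M}}m(Z)=\Phi(M).
\]
Hence $P(u)=\varphi$.
\end{proof}

\section{The group $\bH(\BT,A)$}

\subsection{}\label{ss:proof} We now supply the missing argument.

\begin{proof}[Proof of Proposition \ref{prop:sum}]
For lattices $N\subsetneq M\subset\pi^{-1}N$ we have
\begin{equation}\label{eq:rel}
\Phi(M)-\Phi(N)=\sum_{N'}\big(\Phi(N')-\Phi(N)\big),
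\end{equation}
where $N'/N$ runs through the lines of the $\FF$-vector space $M/N$. This is (C) if $M\neq\pi^{-1}N$, and it is (B) for $t=1$ if $M=\pi^{-1}N$.

Let $\Psi(M)$ be the right-hand side of \eqref{eq:sum}. If $N\supset L_0$, then $\Psi$ satisfies \eqref{eq:rel} too. Indeed, a cyclic lattice $Z$ that lies in $M$ but not in $N$ lies in exactly one $N'$, namely $N+Z$.

We show $\Phi(M)=\Psi(M)$ by induction on the length of $M/L_0$. If $M/L_0$ is cyclic or zero, the sum $\Psi(M)$ telescopes to $\Phi(M)$. Otherwise put $N=\pi M+L_0$. By Nakayama's lemma $\dim_\FF M/N\geq2$, so $N$ and all the $N'$ are strictly smaller than $M$. On these $\Phi$ and $\Psi$ agree, and by \eqref{eq:rel} they agree on $M$. This proves \eqref{eq:sum}.

For $Y\in\cZ$ and $M\supset L_0$, the inclusion $Y\subset\pi^{-1}M$ is equivalent to $Y^-\subset M$. So \eqref{eq:sum} for $\pi^{-1}M$ reads
\[
\Phi(M)=\Phi(\pi^{-1}M)=-\sum_{Y\in\cZ,\ Y^-\subset M}m(Y).
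\]
The case $M=L_0$ is the first equation of \eqref{eq:flow}. The second is the difference of the cases $M=Z^-$ and $M=Z$.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\subsection{} The same proposition gives the description of harmonic cochains by distributions (\cite{Ge20}, Theorem 4.16, up to sign; see also \cite{AA}). Let $\mathbf D^0(\PP(V),A)$ be the group of finitely additive $A$-valued functions of total mass $0$ on the compact open subsets of $\PP(V)$. For an arrow $e=([L],[M])$, let $B_e\subset\PP(V)$ be the compact open set of lines that meet $M\setminus L$.

\begin{Corollary}
For every abelian group $A$, the formula $\varphi_\mu(e)=-\mu(B_e)$ defines an equivariant isomorphism $\mu\mapsto\varphi_\mu$ from $\mathbf D^0(\PP(V),A)$ onto $\bH(\BT,A)$.
\end{Corollary}

\begin{proof}
The integral of the locally constant function $K\bx\mapsto\log(\norm{\ell_\bx}_M/\norm{\ell_\bx}_{L_0})$ against $\mu$ depends only on $[M]$, as $\mu$ has mass $0$. By \eqref{eq:linear} it is a potential for $\varphi_\mu$, which gives (A). The $B_{e'}$ with $e'\in\bA_{v,1}$ partition $\PP(V)$, and those with $e'\prec e$ partition $B_e$. This gives (B) and (C). Equivariance is clear from the formula.

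For $Z\in\cZ_n$ and $e=([Z^-],[Z])$, the set $B_Z=B_e$ consists of the lines $K\bx$ with $\bx$ primitive in $L_0$ and $\pi^{-n}\bx\in Z$. These sets are the fibres of $\PP(V)\to\PP(L_0/\pi^nL_0)$. Hence $m(Z)=\mu(B_Z)$ identifies $\mathbf D^0(\PP(V),A)$ with the group of solutions $m$ of \eqref{eq:flow}, and $m$ is the mass function of $\varphi_\mu$. By Proposition \ref{prop:sum}, the mass function of any harmonic cochain is such a solution and determines the cochain.
\end{proof}

\section{Concluding remarks}

\subsection{} By Theorem \ref{thm:main} and its proof, every unit $u$ is a constant multiple of a limit of products $u_n$. On each $\Omega(k)$, its absolute value is therefore a constant times a finite product of functions $\abs{\ell_\bx/\ell_{\bx'}}$. It follows that $\log\abs u$ descends to the building and is affine on simplices, since this holds for each $\ell_\bx/\ell_{\bx'}$. These results of \cite{GeII}, from which \cite{Ge20} starts, thus come out here as consequences.

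\subsection{} The cohomological method of \cite{Ju1} gives more than the theorem proved here: it treats other arrangements of hyperplanes and shows that their Picard groups vanish. Our argument does not address these questions.

\end{document}
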